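\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\cl}{\mathrm{cl}}
\renewcommand{\phi}{\varphi}

\title{Product-completeness of direct powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $\Sigma$-pure injective module has a direct power which is product-complete, and Huisgen-Zimmermann asked whether the countable power always has this property. We show that it does not, and that no cardinal works for all rings. For each uncountable regular cardinal $\kappa$ we construct a $\Sigma$-pure injective module over a ring of cardinality $\kappa$ whose powers are product-complete precisely from $\kappa$ onwards. The module may be taken to be injective over a principal left ideal domain, or the ring to be commutative and local with radical square zero. We also give conditions under which the countable power does suffice. Finally, we enlarge the class of modules for which $\Sigma$-pure injectivity is detected by indecomposable decompositions of direct powers.
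\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Large direct products of modules rarely decompose as direct sums of small pieces. Since the work of Chase~\cite{Chase}, the cases in which they do have been understood in terms of chain conditions. For the powers of a single module $M$, the relevant condition is $\Sigma$-pure injectivity. It holds if and only if $M$ has the descending chain condition on pp-definable subgroups, and if and only if every power of $M$ is a direct sum of modules with local endomorphism rings~\cite{GJ,Zim,ZH}.

The powers of a $\Sigma$-pure injective module may have indecomposable summands which do not occur in the module itself. For instance, $\Q$ is a summand of the countable power of a Pr\"ufer group. Krause and Saor\'in~\cite{KS} call $M$ \emph{product-complete} if every power of $M$ is a summand of a direct sum of copies of $M$. These modules lie between the endofinite and the $\Sigma$-pure injective ones. Chase's theorem says that a ring is product-complete as a left module over itself if and only if it is left perfect and right coherent. The notion has recently been studied in locally finitely presented and in compactly generated triangulated categories~\cite{BR,Raf}.

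Any $\Sigma$-pure injective module becomes product-complete on passing to a sufficiently large power~\cite{KS}. Over a ring $R$ it is enough to take $|R|+\aleph_0$ factors. In her survey on purity, Huisgen-Zimmermann asked whether countably many factors always suffice~\cite[\S6]{HZ}:
\begin{quote}
\emph{If $M$ is $\Sigma$-pure injective, is $M^{\N}$ product-complete?}
\end{quote}
There is good reason to ask this, since $\Sigma$-pure injectivity can itself be tested on a countable direct sum, whatever the size of the ring.

\subsection*{Countable powers do not suffice}
Our main theorem answers the question in the negative. It also shows that the bound $|R|+\aleph_0$ is attained at every uncountable regular cardinal.

\begin{thmx}[\ref{thm:pid}, \ref{cor:comm}]\label{intro:main}
Let $\kappa$ be an uncountable regular cardinal. There is a ring $R$ of cardinality $\kappa$ and a $\Sigma$-pure injective $R$-module $M$ such that, for an infinite cardinal $\theta$, the module $M^\theta$ is product-complete if and only if $\theta\geq\kappa$. One may arrange either of the following:
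\begin{enumerate}
\item $R$ is a principal left ideal domain and $M$ is injective;
\item $R$ is a commutative local ring whose maximal ideal has square zero.
\end{enumerate}
\end{thmx}

The proof has three steps. We first express the product-completeness of $M^\theta$ through the pp-definable subgroups of $M$. This shows that it is enough to find a module which has the descending chain condition on these subgroups, but in which every subset of cardinality less than $\kappa$ lies in a proper one. We then obtain such a module from the transfinite skew polynomial rings of Jategaonkar~\cite{Jat}. Lastly, we transport the example along functors which preserve products and coproducts. This gives the commutative example, and also an example in a compactly generated triangulated category, see Corollary~\ref{cor:derived}.

The same criterion gives a positive answer over many rings of arbitrarily large cardinality.

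\begin{thmx}[\ref{cor:mdim}, \ref{prop:algebras}]\label{intro:positive}
Let $M$ be a $\Sigma$-pure injective $R$-module. Then $M^\N$ is product-complete in each of the following cases:
\begin{enumerate}
\item the lattice of pp-formulas over $R$ has countable m-dimension;
\item $R$ is an algebra of at most countable dimension over a field, and $M$ is injective, or flat, or a direct sum of finite dimensional modules.
\end{enumerate}
\end{thmx}

We do not know whether the restriction on $M$ in (2) can be removed, even when $R$ is finite dimensional.

\subsection*{Powers which decompose into indecomposables}
A second problem on direct powers goes back to~\cite{ZH}: if every power of $M$ is a direct sum of indecomposable modules, must $M$ be $\Sigma$-pure injective? The answer is known to be positive if $M$ is pure injective, and if the summands in all these decompositions have local endomorphism rings, see~\cite{ZH} and~\cite[\S4]{HZ}. A triangulated version appears in~\cite{BT}. We do not solve this problem in general, but the following theorem contains both known cases for modules.

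\begin{thmx}[\ref{thm:indec}]\label{intro:indec}
Suppose that every power of $M$ is a direct sum of indecomposable modules. Then $M$ is $\Sigma$-pure injective provided that one of the following holds:
\begin{enumerate}
\item $M$ itself is a direct sum of modules with local endomorphism rings;
\item the decompositions can be chosen so that the endomorphism ring of each summand is local or has the ascending chain condition on right annihilators.
\end{enumerate}
\end{thmx}

The proof uses only one sufficiently large power of $M$. All our results are theorems of ZFC.

\section{Preliminaries}
We collect the standard facts on purity which are needed below; proofs may be found in~\cite{HZ,JL,Prest}. Rings are associative and unital, and modules are left modules. Maps are written on the left.

\begin{chunk}\label{pp}
A \emph{pp-formula} $\phi(x)$ is a condition of the form
\[
\exists y_1,\dots,y_n\ \bigwedge_{i=1}^m\Big(a_ix+\sum_{j=1}^n b_{ij}y_j=0\Big),\qquad a_i,b_{ij}\in R.
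\]
Its solution set $\phi(M)$ in a module $M$ is a \emph{pp-definable subgroup}, also known as a finite matrix subgroup. Homomorphisms $M\to N$ send $\phi(M)$ into $\phi(N)$, and $\phi(-)$ commutes with products and direct sums. The pp-definable subgroups of $M$ are closed under finite sums and finite intersections.

For each $\phi$ there is a finitely presented module $Z$ and an element $z\in Z$ with $\phi(M)=\{f(z): f\in\Hom_R(Z,M)\}$ for all $M$. If $M$ is injective, it follows that $\phi(M)$ is the annihilator in $M$ of the left ideal $\{r\in R: rz=0\}$. If $M$ is flat, then $\phi(M)=\phi(R)M$. See~\cite[\S3]{HZ}.
\end{chunk}

\begin{chunk}\label{pureinj}
We use the following two properties of pure injective modules.
\begin{enumerate}
\item A module $E$ is pure injective if and only if, for every set $I$, the summation map $E^{(I)}\to E$ extends to $E^I$~\cite[Theorem 7.1]{JL}. This criterion also holds in compactly generated triangulated categories~\cite[Theorem 1.8]{Krause}.
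\item Let $E$ be pure injective, let $b\in E$, and let $a$ be an element of a module $A$. If $b$ satisfies every pp-formula satisfied by $a$, then some homomorphism $A\to E$ sends $a$ to $b$~\cite[\S4.3]{Prest}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{sigma}
A module $M$ is \emph{$\Sigma$-pure injective} if $M^{(I)}$ is pure injective for every set $I$. By~\ref{pureinj}(1), this property is preserved by any additive functor which preserves products and coproducts. It is equivalent to the descending chain condition on the pp-definable subgroups of $M$~\cite{GJ,Zim}. When it holds, every power of $M$ is again $\Sigma$-pure injective, and is a direct sum of modules with local endomorphism rings~\cite[Theorems 6 and 10]{HZ}.

If $M$ is $\Sigma$-pure injective, the descending chain condition shows that every subset $A\subseteq M$ lies in a smallest pp-definable subgroup. We denote this subgroup by $\cl(A)$.
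\end{chunk}

\begin{chunk}\label{prodcomplete}
We write $\Add(M)$ for the class of summands of direct sums of copies of $M$, and $\Prod(M)$ for the class of summands of powers of $M$. Thus $M$ is product-complete when $\Prod(M)\subseteq\Add(M)$. In this case $M$ is $\Sigma$-pure injective and the two classes coincide~\cite{KS}. The same definition is used in compactly generated triangulated categories.
\end{chunk}

\section{A criterion for product-completeness}\label{sec:criterion}
In this section we determine which powers of a $\Sigma$-pure injective module are product-complete, and deduce Theorem~\ref{intro:positive}. The next statement is a version for powers of the description of product-complete modules by matrix subgroups due to Krause and Saor\'in~\cite{KS}. We give a direct proof.

\begin{prop}\label{prop:criterion}
Let $M$ be a $\Sigma$-pure injective module and let $\theta$ be an infinite cardinal. The following are equivalent:
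\begin{enumerate}
\item $M^\theta$ is product-complete;
\item every pp-definable subgroup of $M$ is of the form $\cl(A)$ with $|A|\leq\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (1) holds, and let $H$ be a pp-definable subgroup of $M$. Consider the element $h=(a)_{a\in H}$ of $M^H$. By assumption there is a split monomorphism $u\colon M^H\to (M^\theta)^{(J)}$ for some set $J$. Let $A\subseteq M$ be the set of coordinates of $u(h)$, so that $|A|\leq\theta$. As $u$ is split, $h$ and $u(h)$ satisfy the same pp-formulas. In other words, for each pp-formula $\phi$ we have $H\subseteq\phi(M)$ if and only if $A\subseteq\phi(M)$. Therefore $H=\cl(A)$.

Now suppose that (2) holds. By~\ref{sigma} it is enough to show that if $E$ is a summand of a power $M^I$ and $\End_R(E)$ is local, then $E$ is a summand of $M^\theta$. Choose a nonzero $a\in E$, and let $B\subseteq M$ be its set of coordinates in $M^I$. By (2) there is an element $b\in M^\theta$ whose set of coordinates $A$ satisfies $\cl(A)=\cl(B)$. Then $a\in E$ and $b\in M^\theta$ satisfy the same pp-formulas. Both modules are pure injective, so~\ref{pureinj}(2) gives maps $f\colon E\to M^\theta$ and $g\colon M^\theta\to E$ with $f(a)=b$ and $g(b)=a$. The endomorphism $1-gf$ kills $a$, so it is not a unit. Hence $gf$ is a unit and $f$ is a split monomorphism.
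\end{proof}

\begin{cor}\label{cor:chains}
Let $M$ be $\Sigma$-pure injective and let $\theta$ be an infinite cardinal. If $M^\theta$ is not product-complete, then $M$ has a strictly ascending chain of pp-definable subgroups indexed by $\theta^+$. In particular, $M^\theta$ is product-complete whenever $\theta\geq |R|$.
\end{cor}
\begin{proof}
Let $H$ be a pp-definable subgroup for which Proposition~\ref{prop:criterion}(2) fails. We may recursively choose $h_\alpha\in H\setminus\cl\{h_\beta:\beta<\alpha\}$ for all $\alpha<\theta^+$. The subgroups $\cl\{h_\beta:\beta<\alpha\}$ form the required chain. For the last claim, note that there are at most $|R|+\aleph_0$ pp-formulas.
\end{proof}

We refer to~\cite[\S7.2]{Prest} for the m-dimension of a modular lattice. It does not increase on passing to sublattices or quotient lattices, and the ordinal $\omega^\alpha+1$ has m-dimension $\alpha$.

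\begin{cor}\label{cor:mdim}
Suppose that the m-dimension of the lattice of pp-formulas over $R$ is a countable ordinal. Then $M^\N$ is product-complete for every $\Sigma$-pure injective $R$-module $M$.
\end{cor}
\begin{proof}
The lattice of pp-definable subgroups of $M$ is a quotient of the lattice of pp-formulas. It therefore has countable m-dimension, and so contains no chain of order type $\omega_1$. Now apply Corollary~\ref{cor:chains}.
\end{proof}

This applies, for example, to tame hereditary algebras over any field. The next result includes wild algebras, at the cost of a restriction on the module.

\begin{prop}\label{prop:algebras}
Let $R$ be an algebra of at most countable dimension over a field $k$, and let $M$ be a $\Sigma$-pure injective $R$-module. If $M$ is injective, or flat, or a direct sum of finite dimensional modules, then $M^\N$ is product-complete.
\end{prop}
\begin{proof}
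Any ascending or descending chain of subspaces of a countable dimensional vector space, indexed by $\omega_1$, is eventually constant. To see this, intersect the chain with each member of an exhaustive sequence of finite dimensional subspaces.

By Corollary~\ref{cor:chains} we must rule out a strictly ascending chain $(H_\alpha)_{\alpha<\omega_1}$ of pp-definable subgroups of $M$. If $M$ is injective, then by~\ref{pp} each $H_\alpha$ is determined by the subspace $\{r\in R: rH_\alpha=0\}$. If $M$ is flat, it is determined by the subspace $\{r\in R: rM\subseteq H_\alpha\}$. In both cases the previous paragraph gives a contradiction.

Suppose now that $M$ is a direct sum of finite dimensional modules. The pp-formulas over $R$ fall into countably many families $(\phi_t)_{t\in k^r}$, in each of which the size of the system is fixed and the coefficients depend linearly on $t$. After passing to an uncountable subchain, we may therefore assume that $H_\alpha=\phi_{t_\alpha}(M)$ for a single family and distinct points $t_\alpha\in k^r$. Let $Z\subseteq k^r$ be minimal among the Zariski closed sets containing uncountably many of the $t_\alpha$. Passing to a further subchain, we may assume that $Z$ contains all of them. Each proper closed subset of $Z$ contains only countably many $t_\alpha$, so $Z$ is irreducible and the $t_\alpha$ are dense in it. Applying the first paragraph to the vanishing ideals of the sets $\{t_\alpha:\alpha<\beta\}$, we find a countable ordinal $\beta$ for which this set is already dense in $Z$.

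Let $E$ be a finite dimensional summand of $M$. The number $\dim_k\phi_t(E)$ is the difference of the nullities of two matrices whose entries are linear in $t$. It is thus constant on a nonempty open subset $U$ of $Z$. The set $U$ contains some $t_\alpha$ with $\alpha<\beta$ and some $t_\gamma$ with $\gamma>\beta+1$. Since the subspaces $\phi_{t_\delta}(E)=H_\delta\cap E$ increase with $\delta$, we obtain $\phi_{t_\beta}(E)=\phi_{t_{\beta+1}}(E)$. As $\beta$ does not depend on $E$, it follows that $H_\beta=H_{\beta+1}$, which is a contradiction.
\end{proof}

\section{The counterexamples}\label{sec:examples}
Throughout this section $\kappa$ is an uncountable regular cardinal. Our aim is the following theorem.

\begin{thm}\label{thm:pid}
There is a principal left ideal domain $R$ of cardinality $\kappa$, with division ring of left fractions $Q$, such that $M=Q/R$ has the following properties:
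\begin{enumerate}
\item every direct sum of copies of $M$ is injective;
\item for an infinite cardinal $\theta$, the module $M^\theta$ is product-complete if and only if $\theta\geq\kappa$.
\end{enumerate}
\end{thm}

\subsection{The ring}
The rings we use were introduced by Jategaonkar~\cite{Jat}. We include a construction, with proofs of the properties we need. The starting point is a division ring which contains a copy of each of its extensions of the same size.

\begin{lem}\label{lem:universal}
There is a cardinal $\lambda>\kappa$ and a division ring $K$ of characteristic zero and cardinality $\lambda$ into which every division ring of characteristic zero and cardinality at most $\lambda$ embeds.
\end{lem}
\begin{proof}
Let $\lambda>\kappa$ be a strong limit cardinal. Any two division rings of characteristic zero embed in a common division ring~\cite[\S5.3]{Cohn}. By transfinite iteration there is a division ring $K_0$ containing a copy of each division ring of characteristic zero and cardinality at most $\lambda$.

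A complete theory in a countable language with infinite models has a special model of cardinality $\lambda$, and every model of cardinality at most $\lambda$ embeds in it~\cite[\S5.1]{CK}. Let $K$ be such a model of the theory of $K_0$. Every subring of $K_0$ of cardinality at most $\lambda$ lies in an elementary substructure of $K_0$ of cardinality at most $\lambda$, and hence embeds in $K$.
\end{proof}

\begin{chunk}\label{construction}
We define ascending chains of division rings $Q_\beta$ of cardinality $\lambda$ and subrings $K\subseteq R_\beta\subseteq Q_\beta$, for $\beta\leq\kappa$. Put $R_0=Q_0=K$, and take unions at limit ordinals.

Given $Q_\beta$, use Lemma~\ref{lem:universal} to choose an embedding $\rho_\beta\colon Q_\beta\to K$, and regard it as an endomorphism of $Q_\beta$. Form the skew polynomial ring
\[
Q_\beta[x_\beta;\rho_\beta]=\bigoplus_{i\geq0}Q_\beta x_\beta^i,\qquad x_\beta q=\rho_\beta(q)x_\beta .
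\]
This is a left Ore domain, and we let $Q_{\beta+1}$ be its division ring of left fractions. We put $R_{\beta+1}=\bigoplus_{i\geq0}R_\beta x_\beta^i$, which is a subring because $\rho_\beta(R_\beta)\subseteq K\subseteq R_\beta$.

The essential feature of the construction is the identity
\begin{equation}\label{eq:divides}
x_\beta=\rho_\beta(r)^{-1}x_\beta r\in R_\kappa r\qquad\text{for all nonzero }r\in R_\beta .
\end{equation}
\end{chunk}

\begin{lem}\label{lem:pid}
The ring $R_\kappa$ is a principal left ideal domain.
\end{lem}
\begin{proof}
It is a domain since it lies in $Q_\kappa$. By induction, the monomials $x_{\beta_1}\cdots x_{\beta_n}$ with $n\geq0$ and $\beta_1\leq\dots\leq\beta_n<\kappa$ form a basis of $R_\kappa$ as a left $K$-vector space. Define the degree of this monomial to be the ordinal $\omega^{\beta_n}+\dots+\omega^{\beta_1}$. By the Cantor normal form, this gives a bijection between the monomials and the ordinals below $\omega^\kappa$. The degree of a nonzero $f\in R_\kappa$ is the largest degree of a monomial occurring in $f$.

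We claim that
\begin{equation}\label{eq:degree}
\deg(x_\beta f)=\deg(f)+\omega^\beta\qquad\text{for all }\beta<\kappa .
\end{equation}
Write $f=\sum_w r_ww$, where $r_w\in R_\beta$ and $w$ runs through the monomials in the $x_\gamma$ with $\gamma\geq\beta$. The degree of each such $w$ has the form $\omega^\beta\cdot\xi$, while nonzero elements of $R_\beta$ have degree less than $\omega^\beta$. Let $w_0$ be of largest degree among the $w$ with $r_w\neq0$. Then $\deg(f)=\deg(w_0)+\varepsilon$ for some $\varepsilon<\omega^\beta$. On the other hand,
\[
x_\beta f=\sum_w\rho_\beta(r_w)\,x_\beta w .
\]
Here the coefficients $\rho_\beta(r_w)$ lie in $K$, and the $x_\beta w$ are distinct monomials of degree $\deg(w)+\omega^\beta$. Since $\rho_\beta$ is injective, $\deg(x_\beta f)=\deg(w_0)+\omega^\beta$. As $\varepsilon+\omega^\beta=\omega^\beta$, this proves~\eqref{eq:degree}.

Now let $f$ be a nonzero element of least degree in a nonzero left ideal $L$, and let $g\in L$ be nonzero. Then $\deg(g)=\deg(f)+\delta$, where $\delta$ is a finite sum of ordinals $\omega^\beta$ with $\beta<\kappa$. By~\eqref{eq:degree}, the left ideal $R_\kappa f$ contains an element of the same degree as $g$. Subtracting a suitable left $K$-multiple of it from $g$ gives either zero or an element of $L$ of smaller degree. By induction on the degree, $g\in R_\kappa f$.
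\end{proof}

It remains to reduce the cardinality of the ring.

\begin{prop}\label{prop:ring}
There is a $\Q$-algebra $R$ of cardinality $\kappa$, with nonzero elements $x_\beta$ for $\beta<\kappa$, such that:
\begin{enumerate}
\item $R$ is a principal left ideal domain, but not a division ring;
\item for each nonzero $r\in R$, we have $x_\beta\in Rr$ for all sufficiently large $\beta<\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
By the L\"owenheim--Skolem theorem, $R_\kappa$ has an elementary subring $R$ of cardinality $\kappa$ containing $\Q$ and all the $x_\beta$. For $a,b\in R$ we then have $a\in Rb$ if and only if $a\in R_\kappa b$. Thus (2) follows from~\eqref{eq:divides}, and $R$ inherits the ascending chain condition on principal left ideals from Lemma~\ref{lem:pid}. The statement that the sum of two principal left ideals is principal is first order, so it also holds in $R$. These two properties together imply that every left ideal of $R$ is principal.

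Finally, the $x_\beta$ have positive degree, and~\eqref{eq:degree} shows that $R_\kappa x_0$ is spanned over $K$ by monomials of positive degree. So $x_0$ is not a unit.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:pid}}
Let $R$ be the ring of Proposition~\ref{prop:ring}. As it is a left noetherian domain, it has a division ring of left fractions $Q$. The left module $M=Q/R$ is nonzero, and $rM=M$ for all nonzero $r\in R$. For $\beta<\kappa$ we consider the pp-definable subgroup
\[
H_\beta=\{m\in M: x_\beta m=0\}.
\]

\begin{lem}\label{lem:small}
Each $H_\beta$ is a proper subgroup of $M$, and every subset of $M$ of cardinality less than $\kappa$ is contained in some $H_\beta$.
\end{lem}
\begin{proof}
The first claim holds because $x_\beta M=M\neq0$. An element $m=r^{-1}s+R$ of $M$ is killed by the nonzero element $r$. By Proposition~\ref{prop:ring}(2), it is therefore killed by $x_\beta$ for all sufficiently large $\beta<\kappa$. As $\kappa$ is regular, a single $\beta$ works for any set of fewer than $\kappa$ elements.
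\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
Every direct sum of copies of $M$ is divisible. Over a principal left ideal domain divisible modules are injective by Baer's criterion, which proves (1). In particular, $M$ is $\Sigma$-pure injective.

If $\theta\geq\kappa=|R|$, then $M^\theta$ is product-complete by Corollary~\ref{cor:chains}. If $\theta<\kappa$, then Lemma~\ref{lem:small} shows that $\cl(A)\neq M$ for every $A\subseteq M$ with $|A|\leq\theta$. Hence $M^\theta$ is not product-complete by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{rem}
The missing summand can be seen directly. For $\theta<\kappa$, Lemma~\ref{lem:small} says that $M^\theta$ is a torsion module, and hence so is every module in $\Add(M^\theta)$. On the other hand, an element of $M^\kappa$ whose coordinates list all of $M$ has zero annihilator. So $R$ embeds in the injective module $M^\kappa$, and its injective envelope $Q$ is a summand of $M^\kappa$.
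\end{rem}

\begin{rem}
Let $\theta$ be an infinite cardinal, take $\kappa=\theta^+$, and put $N=M^\theta$. Then $N$ is $\Sigma$-pure injective and $N^\theta\cong N$, but $N$ is not product-complete. Thus, in contrast to $\Sigma$-pure injectivity, product-completeness cannot be tested on an index set whose size is independent of the ring.
\end{rem}

\subsection{Transporting the example}
We keep the ring $R$ and the module $M$ from above.

\begin{cor}\label{cor:comm}
There is a commutative local ring $S$ of cardinality $\kappa$, whose maximal ideal has square zero, and a $\Sigma$-pure injective $S$-module $N$ such that, for an infinite cardinal $\theta$, the module $N^\theta$ is product-complete if and only if $\theta\geq\kappa$.
\end{cor}
\begin{proof}
Let $S=\Q\oplus R$ with multiplication $(q,r)(q',r')=(qq',qr'+q'r)$. For an $R$-module $X$, let $FX=X\oplus X$ be the $S$-module with
\[
(q,r)\cdot(x,y)=(qx,\ qy+rx).
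\]
The functor $F$ preserves products and direct sums, so $N=FM$ is $\Sigma$-pure injective by~\ref{sigma}. The annihilator of $(0,x_\beta)$ in $N$ is $H_\beta\oplus M$. By Lemma~\ref{lem:small}, every subset of $N$ of cardinality less than $\kappa$ lies in one of these proper pp-definable subgroups. The claim now follows from Proposition~\ref{prop:criterion} and Corollary~\ref{cor:chains}.
\end{proof}

\begin{cor}\label{cor:derived}
Regard $M$ as an object of the derived category $\mathsf{D}(R)$. Then $M$ is $\Sigma$-pure injective and, for an infinite cardinal $\theta$, the object $M^\theta$ is product-complete if and only if $\theta\geq\kappa$.
\end{cor}
\begin{proof}
The functor placing a module in degree zero preserves products and coproducts, so it preserves $\Sigma$-pure injectivity by~\ref{pureinj}(1). It is also fully faithful, so it preserves and reflects product-completeness.
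\end{proof}

\section{Powers which decompose into indecomposables}\label{sec:indec}
We now prove Theorem~\ref{intro:indec}. In this section $R$ is an arbitrary ring and $M$ is an arbitrary $R$-module. We fix an uncountable strong limit cardinal $\lambda>|M|$.

\begin{thm}\label{thm:indec}
Let $I$ be a set with $|I|>2^\lambda$, and suppose that $M^I=\bigoplus_{j\in J}N_j$ with each $N_j$ indecomposable. Then $M$ is $\Sigma$-pure injective provided that one of the following holds:
\begin{enumerate}
\item $M$ is a direct sum of modules with local endomorphism rings;
\item each ring $\End_R(N_j)$ is local or has the ascending chain condition on right annihilators.
\end{enumerate}
\end{thm}

The proof requires two lemmas. The first bounds the size of the summands which occur in (2).

\begin{lem}\label{lem:bound}
Let $N$ be an indecomposable summand of a power of $M$. If $\End_R(N)$ is local or has the ascending chain condition on right annihilators, then $|N|<\lambda$.
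\end{lem}
\begin{proof}
Write $N\subseteq M^T$, with retraction $e\colon M^T\to N$. We first show that for any map $f\colon X\to N$ there is an $a\in\End_R(N)$ with $af=f$ which factors through $M^L$ for some $L\subseteq\Hom_R(X,M)$.

Let $f_t\colon X\to M$, for $t\in T$, be the components of $f$, and put $L=\{f_t:t\in T\}$. The surjection $T\to L$ given by $t\mapsto f_t$ induces a map $u\colon M^L\to M^T$. A section of this surjection induces a map $v\colon M^T\to M^L$. Comparing components gives $uvf=f$, so we may take $a=euv|_N$.

Choose a nonzero $x\in N$, and apply this to the map $R\to N$ sending $1$ to $x$. We obtain an endomorphism $a_0$ with $a_0(x)=x$ which factors through a map $M^{L_0}\to N$. Apply the same argument to this last map, and continue. The result is a sequence $a_n\in\End_R(N)$ with $a_{n+1}a_n=a_n$ and $a_n(x)=x$, where $a_n$ factors through $M^{L_n}$. We have $|L_0|\leq|M|$ and $L_{n+1}\subseteq\Hom_R(M^{L_n},M)$. As $\lambda$ is a strong limit, $|M^{L_n}|<\lambda$ for all $n$. It therefore suffices to show that some $a_n$ is a unit.

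If $\End_R(N)$ is local, then $a_0$ is a unit because $1-a_0$ kills $x$. In the other case, let $A_n$ be the right annihilator of $1-a_n$. The relation $a_{n+1}a_n=a_n$ gives $A_n\subseteq A_{n+1}$ and $a_n\in A_{n+1}$. Choose $n$ with $A_n=A_{n+1}$. Then $(1-a_n)a_n=0$, so $a_n$ is a nonzero idempotent. Since $N$ is indecomposable, $a_n=1$.
\end{proof}

The second lemma is a form of Chase's lemma~\cite{Chase}. We include the proof of the version we need. Put $P=M^I=\bigoplus_{j\in J}N_j$, and write $\iota_i\colon M\to P$ and $\pi_i\colon P\to M$ for the coordinate inclusions and projections. For $j\in J$ let $e_j\in\End_R(P)$ be the projection onto $N_j$, and for finite $F\subseteq J$ put $e_F=\sum_{j\in F}e_j$.

\begin{lem}\label{lem:chase}
Let $\phi_0(M)\supseteq\phi_1(M)\supseteq\cdots$ be a chain of pp-definable subgroups. There is an $n\geq0$ and there are finite sets $I_0\subseteq I$ and $F\subseteq J$ such that
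\[
(1-e_F)\iota_i(\phi_n(M))\subseteq\phi_{n+1}(P)\qquad\text{for all }i\in I\setminus I_0 .
\]
\end{lem}
\begin{proof}
Suppose not. Then we may recursively choose distinct indices $i_n\in I$, elements $y_n\in\iota_{i_n}(\phi_n(M))$ and indices $j_n\in J$ such that
\[
e_{j_n}(y_m)=0\ \text{ for all }m<n,\qquad e_{j_n}(y_n)\notin\phi_{n+1}(P).
\]
These conditions force the $j_n$ to be distinct. As the $i_n$ are distinct, the coordinatewise sum $y=\sum_ny_n$ is an element of $P$, and $\sum_{m>n}y_m\in\phi_{n+1}(P)$ for each $n$. Therefore $e_{j_n}(y)-e_{j_n}(y_n)\in\phi_{n+1}(P)$, and so $e_{j_n}(y)\neq0$ for every $n$. This is impossible for an element of a direct sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indec}]
Suppose that $M$ is not $\Sigma$-pure injective. By~\ref{sigma} there is a strictly descending chain of pp-definable subgroups $\phi_n(M)$. Let $n$, $I_0$ and $F$ be as in Lemma~\ref{lem:chase}, and put $F_0=\{j\in F:|N_j|<\lambda\}$.

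There are at most $2^\lambda$ maps from $M$ to $e_{F_0}P$. Hence there are distinct $i,i'\in I\setminus I_0$ such that $u=\iota_i-\iota_{i'}$ satisfies $e_{F_0}u=0$. Since $\pi_iu=1_M$, we obtain
\begin{equation}\label{eq:unit}
1_M=\psi+\sum_{j\in F\setminus F_0}\pi_ie_ju,\qquad\text{where }\psi=\pi_i(1-e_F)u .
\end{equation}
By Lemma~\ref{lem:chase}, the endomorphism $\psi$ sends $\phi_n(M)$ into $\phi_{n+1}(M)$.

In case (2), Lemma~\ref{lem:bound} gives $F=F_0$. Then $\psi=1_M$, contradicting $\phi_n(M)\neq\phi_{n+1}(M)$.

In case (1), there is a summand $X$ of $M$ with local endomorphism ring such that $\phi_n(X)\neq\phi_{n+1}(X)$. Compose~\eqref{eq:unit} with the inclusion of $X$ and a projection onto $X$. One of the resulting terms must be an automorphism of $X$. It cannot be the term coming from $\psi$, which sends $\phi_n(X)$ into $\phi_{n+1}(X)$. So an automorphism of $X$ factors through $N_j$ for some $j\in F\setminus F_0$. As $N_j$ is indecomposable, $N_j\cong X$. But then $|N_j|\leq|M|<\lambda$, contradicting $j\notin F_0$.
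\end{proof}

\begin{rem}
Indecomposable pure injective modules have local endomorphism rings, so part (1) of Theorem~\ref{intro:indec} contains the pure injective case of~\cite{ZH}. It also applies to any direct sum of modules of finite length. Part (2) applies, for example, when the endomorphism rings of the summands are domains or are right noetherian.
\end{rem}

\end{document}
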